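# Central limit theorems for the (2+1)-dimensional directed polymer in the strong disorder regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine scaling limits for the paths of a directed polymer in two space dimensions at any fixed inverse temperature. The walk and the environment are Gaussian, and the polymer of length $N$ chooses its starting point in a box of side $L$, where $N^{7/8}\le \log L=O(N)$. If $\log L=o(N)$, the polymer is superdiffusive and its quenched law collapses onto a single Brownian path. If $L^2=e^{cN}$ with $c$ below a critical value $c_*$, the limit is a Poisson–Dirichlet mixture of Brownian paths with enhanced diffusivity. From $c_*$ on, the usual quenched invariance principle holds. We also prove an invariance principle for the polymer started from a point and conditioned on a large free energy, and we identify Gumbel and stable limit laws for the partition function.

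## 1. Introduction and main results

A directed polymer is a random walk that is rewarded for visiting places where a random potential is large. We study it in two space dimensions, in the form considered in [Pe00, Me04], where both ingredients are Gaussian.

Let $\mathbf P_x$ be the law of a random walk $S$ started from $x\in\mathbb R^2$ whose steps have density $q(x)=(2\pi)^{-1}e^{-|x|^2/2}$. Let $\xi$ be a white noise on $\mathbb N\times\mathbb R^2$ with law $\mathbb P$, and put
$$\omega_n(x)=\int\rho(x-y)\,\xi(n,dy).$$
Here $\rho\ge0$ is smooth, vanishes outside the ball of radius $1/2$, and satisfies $\int\rho^2=1$. The $\omega_n$ are thus i.i.d. stationary Gaussian fields of unit variance and range one.

For $\beta>0$ and a finite measure $\nu$ on $\mathbb R^2$, define
$$\mathcal Z_{N,\nu}(dS)=e^{H_N(S)}\int\nu(dx)\,\mathbf P_x(dS),\qquad H_N(S)=\sum_{n=1}^N\Big(\beta\omega_n(S_n)-\frac{\beta^2}2\Big).$$
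The total mass $Z_N(\nu)$ is the partition function, and $\mathbf P^\omega_{N,\nu}=\mathcal Z_{N,\nu}/Z_N(\nu)$ is the polymer measure. We identify a point with its Dirac mass and a box with its Lebesgue measure, and we write $Z_N=Z_N(0)$.

In two dimensions the disorder is strong at every fixed $\beta>0$. Limit theorems for the path have therefore been obtained by letting $\beta$ tend to zero. For $\beta\sim\widehat\beta\sqrt{\pi/\log N}$ with $\widehat\beta<1$, Gabriel [Ga21] proved that the lattice polymer obeys the same invariance principle as the free walk. We ask what replaces this result when $\beta$ stays fixed. We answer the question for polymers that may choose their starting point in a large box, and for polymers conditioned to have a large partition function.

### 1.1. Main result

All limits below are described by one function. Set
$$f=\lim_{N\to\infty}\frac{\mathbb E\log Z_N}N,\qquad \gamma(p)=\lim_{N\to\infty}\frac{\log\mathbb E Z_N^p}N,\qquad I(y)=\sup_{p\ge0}\big(py-\gamma(p)\big).$$

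**Proposition 1.1.** *For every $\beta>0$ these limits exist. The function $I$ vanishes on $(-\infty,f]$ and is an increasing $C^1$ bijection from $(f,\infty)$ to $(0,\infty)$. The function*
$$\alpha(c):=I'\big(I^{-1}(c)\big),\qquad c>0,$$
*is continuous and non-decreasing, with $\alpha(0+)=0$ and $\alpha(\infty)=\infty$.*

In particular, $c_*:=\min\{c:\alpha(c)\ge1\}$ lies in $(0,\infty)$.

For $a>0$ we embed paths in $C[0,1]=C([0,1],\mathbb R^2)$ by
$$\pi_{N,a}(S)_t=\sqrt{a/N}\,\big(S_{tN}-S_0\big),$$
interpolating linearly between integer times. Let $W,W_1,W_2,\dots$ be independent standard planar Brownian motions with law $\mathbf W$. We consider boxes $\Lambda_N=[0,L_N)^2$ such that
$$\log L_N\ge N^{7/8},\qquad c_N:=\frac1N\log|\Lambda_N|\to c\in[0,\infty),\tag{1.1}$$
and we put $a_N=\min\{\alpha(c_N),1\}$.

**Theorem 1.2.** *Let $\beta>0$, assume (1.1), and let $\mu_N$ be the law of $\pi_{N,a_N}(S)$ under $\mathbf P^\omega_{N,\Lambda_N}$.*

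1. *If $c=0$, then $a_N\to0$ and $\mu_N\to\delta_W$ in distribution.*
2. *If $0<c<c_*$, then $a_N\to\alpha(c)\in(0,1)$ and $\mu_N\to\sum_i w_i\delta_{W_i}$ in distribution. The weights $(w_i)$ have the Poisson–Dirichlet law with parameter $\alpha(c)$ and are independent of $(W_i)$.*
3. *If $c\ge c_*$, then $a_N\to1$ and $\mu_N\to\mathbf W$ in $\mathbb P$-probability.*

*In all three cases the annealed law $\mathbb E\mu_N$ converges to $\mathbf W$.*

The Poisson–Dirichlet weights are the normalised atoms of a Poisson process with intensity $\alpha u^{-1-\alpha}du$. In case 1 the path lives on the scale $\sqrt{N/a_N}\gg\sqrt N$, so this is a superdiffusive invariance principle.

Theorem 1.2 rests on the following result for a polymer with a fixed starting point.

**Theorem 1.3.** *Let $\beta>0$, let $(y_N)$ be bounded with $I(y_N)\ge N^{-1/8}$, and put $\alpha_N=I'(y_N)$. Conditionally on $\{\log Z_N\ge Ny_N\}$,*
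$$\Big(\alpha_N(\log Z_N-Ny_N),\ \pi_{N,\alpha_N}^*\mathbf P^\omega_{N,0}\Big)\xrightarrow{\ d\ }(\mathcal E,\delta_W),$$
*where $\mathcal E$ is a standard exponential variable independent of $W$.*

This covers every fixed level $y>f$. The conditioned polymer follows one Brownian path, whose diffusivity is exactly $1/I'(y)$.

Our last result concerns the field $Z_N(x)$, which solves a stochastic heat equation in discrete time. For $\alpha\in(0,1)\cup(1,2)$, let $\mathcal N$ be a Poisson process on $\mathbb R^2\times(0,\infty)$ with intensity $dx\,\alpha u^{-1-\alpha}du$. Define the stable noise
$$\mathcal S_\alpha(\varphi)=\int\varphi(x)\,u\,\big(\mathcal N-\mathbf 1_{\alpha>1}\mathbb E\mathcal N\big)(dx,du).$$

**Theorem 1.4.** *Let $\beta>0$ and assume (1.1). There are constants $\lambda_N=NI^{-1}(c)+o(N)$, where $I^{-1}(0):=f$, with the following properties.*

1. *If $c=0$, then $a_N(\log Z_N(\Lambda_N)-\lambda_N)$ converges to the standard Gumbel law.*
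2. *The ratio $Z_N(\Lambda_N)/|\Lambda_N|$ tends in probability to $0$ if $c<c_*$ and to $1$ if $c>c_*$. If $c=c_*$, then $Z_N(\Lambda_N)/b_N\to1$ in probability for some deterministic $b_N$.*
3. *If $c>0$ and $\alpha=\alpha(c)\in(0,1)\cup(1,2)$, then for every compactly supported Lipschitz function $\varphi$,*
$$e^{-\lambda_N}\int\varphi(x/L_N)\big(Z_N(x)-\mathbf 1_{\alpha>1}\big)\,dx\xrightarrow{\ d\ }\mathcal S_\alpha(\varphi).$$

**Remark 1.5.** For $c=0$ the free energy fluctuates on the scale $1/a_N$ and the path on the scale $\sqrt{N/a_N}$. The KPZ scaling relation, which says that the squared wandering equals the length times the energy fluctuation, thus holds here as an identity between the normalisations of two limit theorems.

**Remark 1.6.** We prove no limit theorem for the polymer started from a fixed point in a typical environment. That limit is not expected to be Brownian. The exponent $7/8$ in (1.1) is not optimal. The proofs use that both the steps and the disorder are Gaussian, and they do not cover the simple random walk.

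### 1.2. Comparison to the literature

Diffusivity at weak disorder in dimension $d\ge3$ goes back to [IS88, Bo89]. It holds throughout that phase [CY06], and [JL26] gives the corresponding local limit theorem. In $d=2$, the regime $\beta\asymp(\log N)^{-1/2}$ is treated in [CSZ17, Ga21] below the critical point. At the critical point it leads to the Stochastic Heat Flow [CSZ23] and to its logarithm [B+26].

For fixed $\beta$ in $d=2$, the available results describe the free energy [La10, BN26], fractional moments [BTZ26] and localisation of the endpoint [BC20]. We know of no published scaling limit for the path in this regime.

The closest results to Theorem 1.3 are in $1+1$ dimensions. Basu and Ganguly [BG23] showed that geodesics in exponential last passage percolation become diffusive under an upper large deviation. Liu [Li22] and Ganguly, Hegde and Zhang [GHZ23] obtained Gaussian and Brownian bridge limits in the upper tail of the directed landscape and, in the latter work, of the continuum polymer. These works use exact solvability, which is not available here.

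The closest work to Theorem 1.4 is by Berger, Caravenna and Turchi [BCT25]. They show that the Stochastic Heat Flow and the lattice partition function pass from extinction to averaging on an exponentially large spatial scale. For the flow, they conjecture that the transition is sharp, and they ask whether a random limit appears at the threshold. Theorem 1.4 settles both questions for the present model, though not for the flow itself.

The shape of the phase diagram is that of the random energy model [De81, BBM05]. For the lattice heat equation with white-in-time noise, the transition from quenched to annealed behaviour was studied in [CM07]. Stable limits require tail asymptotics up to a factor $1+o(1)$, which a large deviation principle does not provide.

Several of our tools come from earlier work.

- Shear invariance is used for this model in [Pe00, Me04, BL19].
- Cutting paths inside a fractional moment is the method of [CV06].
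- The change of measure in Section 3 adapts the negative correlations introduced in [GLT10, La10].
- Ehrhard's inequality [Eh83] was applied to deviations of convex functions in [PV18].
- The convexity of logarithmic moments is due to Chen [Ch23] and was applied to polymers in [LX26].

### 1.3. Background and outline of the proof

The box $\Lambda_N$ offers about $e^{cN}$ independent starting regions. The best of them have free energy close to $Ny$, where $I(y)=c$. Near this level, one more unit of free energy costs a factor $e^{-\alpha}$ in probability.

The environment looks statistically the same along every deterministic path. A polymer that makes a macroscopic detour loses the kinetic energy $\frac12\int|\dot S|^2$, and the environment must make up for this loss. The detour therefore has probability $\exp(-\frac\alpha2\int|\dot S|^2)$, which is the weight of a Brownian motion with diffusivity $1/\alpha$.

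Three steps turn this into a proof.

First, we need the tail of $\log Z_N$ to be locally exponential. Superadditivity gives a convex rate function with a polynomial error term. Ehrhard's inequality gives an exact concavity property in the opposite direction. Together they determine the derivative of the tail.

Second, we prove that $\gamma(p)>pf$ for every $p>0$. This is where the dimension enters, and it is the reason for $\alpha(0+)=0$. We compare moments of orders $-p$, $p/2$ and $p$ for a polymer in a quadratic trap. The trap is cheap, while removing slow modes from the noise has an effect that is larger by a logarithmic factor.

Third, we show that two separated corridors cannot both reach a rare level. The polymer measure then sits on one path. Shear invariance becomes a symmetry of the joint limit of path and free energy, and this symmetry determines the limit.

### 1.4. Structure of the article

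Section 2 gives the sharp tail estimate. Section 3 treats moments of small order and completes the proof of Proposition 1.1. Section 4 proves Theorem 1.3, and Section 5 proves Theorems 1.2 and 1.4. The Gaussian inequalities (G1)–(G3) used throughout are stated in Appendix A.

### 1.5. Notation

We write $\square=[0,1)^2$, $\Delta S=(S_n-S_{n-1})_{n\le N}$ and $\Gamma_N(p)=\log\mathbb EZ_N^p$. The standard normal distribution function is $\Phi$. Constants $C$ may change from line to line. They may depend on $\beta$, on $\rho$ and on the stated bounds for the parameters, but not on $N$, which is always taken large.

## 2. The upper tail of the partition function

In Sections 2 and 4, the starting measure $\nu$ is either $\delta_0$ or Lebesgue measure on $[0,\ell)^2$ with $1\le\ell\le N^3$. All estimates are uniform in this choice. Put
$$T(\lambda)=\mathbb P\big(\log Z_N(\nu)\ge\lambda\big).$$
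We call a sequence of levels $\lambda=Ny_N$ *admissible* if $(y_N)$ is bounded and $I(y_N)\ge N^{-1/8}$. We then write $\alpha=I'(y_N)$, which exists by Lemma 2.4. Convexity gives $\alpha\ge I(y_N)/(y_N-f)$, so
$$C^{-1}N^{-1/8}\le\alpha\le C.\tag{2.1}$$

The goal of this section is the following estimate.

**Proposition 2.1.** *For admissible $\lambda$ there are $\varepsilon_N\to0$ such that*
$$\log\frac{T(\lambda+x/\alpha)}{T(\lambda)}\le-x+\varepsilon_N|x|\qquad\text{for all }x\in\mathbb R.$$
*For $|x|\le N^{3/4}$ the left-hand side is also at least $-x-\varepsilon_N|x|$.*

### 2.1. Moments and large deviations

For $A,B\subset\mathbb R^2$ let
$$V_n(A,B)=\int_{x_1\in A,\ x_n\in B}\ \prod_{i=1}^ne^{\beta\omega_i(x_i)-\beta^2/2}\prod_{i=2}^nq(x_i-x_{i-1})\,dx_1\cdots dx_n,$$
and put $M_n=\max_{z\in\mathbb Z^2}V_n(\square,z+\square)$ and $q_0=\min_{|x|_\infty\le1}q(x)$. Restarting from the maximising square gives
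$$Z_n(\nu)\ge q_0M_n,\qquad q_0M_{n+m}\ge(q_0M_n)(q_0M_m'),\tag{2.2}$$
where $M_m'$ is a copy of $M_m$ independent of $M_n$.

Hence $g_n(p)=\log\mathbb E(q_0M_n)^p$ is superadditive for $p\ge0$. For now we define $\gamma(p)=\lim g_n(p)/n=\sup_n g_n(p)/n$, which is a convex function. Minkowski's inequality gives, for $r\ge1$,
$$\mathbb E\big[V_n(\square,B)^r\big]^{1/r}\le e^{\beta^2(r-1)n/2}\,\mathbb EV_n(\square,B).\tag{2.3}$$
So $\gamma$ is finite. Jensen's inequality gives $\log M_1\ge\beta\int_\square\omega_1-\beta^2/2$. With (2.2), this yields
$$\mathbb EM_n^{-1}\le e^{Cn},\qquad\gamma(p)\ge g_1(p)\ge C^{-1}p^2-Cp.\tag{2.4}$$

**Lemma 2.2.** *Fix $P<\infty$. For $0\le p\le P$, $1\le n\le N$ and $A\subset[-N^4,N^4]^2$,*
$$n\gamma(p)-C\log N\le g_n(p)\le n\gamma(p),\tag{2.5}$$
$$\mathbb EZ_n(\nu)^p+\mathbb EV_n(A,\mathbb R^2)^p\le N^Ce^{n\gamma(p)}.\tag{2.6}$$

*Proof.* The upper bound in (2.5) is superadditivity. If $p\le1/N$, everything follows from Jensen's inequality, because $-Cpn\le g_n(p)\le n\gamma(p)\le0$.

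Let $p\ge1/N$ and put $\|X\|=\mathbb E[X^p]^{1/(p\vee1)}$ for $X\ge0$. This functional is subadditive and factorises over independent variables, and $\|tX\|=t^{p\wedge1}\|X\|$.

By (2.3) and the Gaussian tail of the walk, the squares with $|z|>N^2$ contribute at most $e^{-N^2/8}$ to the sum below. Since $\|M_n\|\ge e^{-CN}$, we get
$$\sum_{z\in\mathbb Z^2}\|V_n(\square,z+\square)\|\le CN^4\|M_n\|.\tag{2.7}$$

Cut a path of length $kn$ into $k$ pieces, and sum over the unit squares containing the first and last point of each piece. Bound each connecting step by $\bar q(z)=\max_{|x-z|_\infty\le1}q(x)$, and note that $\sum_z\bar q(z)^{p\wedge1}\le CN$. This gives
$$\|M_{kn}\|\le\big(CN^5\|M_n\|\big)^k.$$
Letting $k\to\infty$ proves (2.5). For (2.6), sum in the same way over the square occupied at time $1$, and use (2.7). ∎

By (2.2), (2.5) and (2.6), $\Gamma_N(p)/N\to\gamma(p)$, so the two definitions of $\gamma$ agree. Gaussian concentration gives
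$$0\le\Gamma_N(p)-p\,\mathbb E\log Z_N\le\beta^2p^2N/2.$$
Thus $f$ exists and equals $\gamma'(0+)$. It follows that $I$ is finite and convex, vanishes on $(-\infty,f]$, and increases strictly to infinity on $(f,\infty)$.

**Lemma 2.3.** *Uniformly for $y$ in a bounded set,*
$$|\log T(Ny)+NI(y)|\le E_N:=CN^{2/3}\log N.$$

*Proof.* By (2.4) we may fix $P$ such that $\gamma(P)/P>y+1$ for all $y$ considered. The supremum defining $I(y)$ is then attained in $[0,P]$. The upper bound on $T$ follows from Markov's inequality and (2.6).

For the lower bound, let $n=\lceil N^{1/3}\rceil$ and $k=\lfloor N/n\rfloor$. Let $\eta_1,\dots,\eta_k$ be independent copies of $\log(q_0M_n)$. By (2.2) and (2.4),
$$T(Ny)\ge\tfrac12\,\mathbb P\Big(\sum_i\eta_i\ge x\Big),\qquad x=Ny+Cn,$$
where the term $Cn$ accounts for the remaining $N-kn$ steps.

Tilt each $\eta_i$ by $e^{p\eta_i}$, with $p\in[0,P]$. By (2.3) and (2.4), the tilted expectation of $e^{|\eta_i|}$ is at most $e^{Cn}$. The tilted standard deviation is therefore at most $s=Cn$.

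If $kg_n'(0)\ge x+2s\sqrt k$, Chebyshev's inequality gives $\mathbb P(\sum\eta_i\ge x)\ge3/4$, and we are done. Otherwise, since $g_n'(P)\ge g_n(P)/P$, the bound (2.5) provides $p\in(0,P)$ with $kg_n'(p)=x+2s\sqrt k$. Chebyshev's inequality under this tilt gives
$$\mathbb P\Big(\sum_i\eta_i\ge x\Big)\ge\tfrac34\exp\big(kg_n(p)-p(x+4s\sqrt k)\big).$$
By (2.5), the exponent is at least $N(\gamma(p)-py)-CN^{2/3}\log N$. Finally, $\gamma(p)-py\ge-I(y)$. ∎

### 2.2. Concavity sharpens the estimate

The variable $\log Z_N(\nu)$ is a convex function of $\xi$. By Ehrhard's inequality (G1),
$$z(\lambda):=\Phi^{-1}\big(1-T(\lambda)\big)$$
is concave on the interval where $0<T<1$.

**Lemma 2.4.** *The function $\sqrt I$ is concave on $[f,\infty)$, and $I$ is $C^1$ on $(f,\infty)$.*

*Proof.* For $y>f$, Lemma 2.3 gives $z(Ny)/\sqrt{2N}\to\sqrt{I(y)}$. This proves the concavity, which implies $I'(y+)\le I'(y-)$. Convexity of $I$ gives the reverse inequality. ∎

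*Proof of Proposition 2.1.* Put $\mathcal I=NI(y_N)\ge N^{7/8}$ and $x_N=N^{3/4}$. Let $|x|\le2x_N$. The tangent line bounds for the convex function $I$ and the concave function $\sqrt I$ give
$$\mathcal I+x\le NI\Big(y_N+\frac x{\alpha N}\Big)\le\mathcal I+x+\frac{x^2}{4\mathcal I}.$$
Here $x^2/\mathcal I=O(E_N)$, and the argument of $I$ stays bounded by (2.1).

Let $\zeta(x)=z(\lambda+x/\alpha)$. Since $-\log(1-\Phi(\zeta))=\zeta^2/2+O(\log N)$ in this range, Lemma 2.3 yields
$$\zeta(x)=\sqrt{2\mathcal I}+\frac{x+O(E_N)}{\sqrt{2\mathcal I}}.$$
The function $\zeta$ is concave. Its one-sided derivatives on $[-x_N,x_N]$ therefore lie between the slopes of its chords over $[x_N,2x_N]$ and $[-2x_N,-x_N]$. As $E_N=o(x_N)$, both slopes equal $(1+o(1))/\sqrt{2\mathcal I}$.

Moreover, $\Phi'(\zeta)/(1-\Phi(\zeta))\sim\zeta\sim\sqrt{2\mathcal I}$. Hence $-\log T(\lambda+x/\alpha)$ has derivative $1+o(1)$ uniformly on $[-x_N,x_N]$. This proves both bounds for $|x|\le x_N$.

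For any real $x$, Markov's inequality with exponent $\alpha$, (2.6) and Lemma 2.3 give
$$T(\lambda+x/\alpha)\le N^Ce^{-\mathcal I-x}\le e^{2E_N-x}\,T(\lambda).$$
This covers $|x|>x_N$. ∎

## 3. Moments of small order

Jensen's inequality gives $\gamma(p)\ge pf$. In two dimensions the inequality is always strict.

**Proposition 3.1.** *For all $\beta>0$ and $p>0$, we have $\gamma(p)>pf$. In particular, $f<\gamma(1)=0$.*

### 3.1. Recentring the environment along the path

In this section the walk starts at $0$. Let $\mathsf A$ be the $N\times N$ matrix with $\langle S,\mathsf AS\rangle=|\Delta S|^2$, acting on each of the two coordinates. Note that $\det\mathsf A=1$. For a positive semidefinite matrix $\mathsf B$, put
$$Z_{\mathsf B}=\mathbf E_0\big[e^{H_N(S)-\frac12\langle S,\mathsf BS\rangle}\big].$$

**Lemma 3.2.** *For $0<p\le1$,*
$$\mathbb EZ_{\mathsf B}^p\ge\det(\mathsf A+\mathsf B)^{-2}\,\mathbb EZ_N^p,\tag{3.1}$$
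$$\Gamma_N''(p)\le N\big(\beta^2+2p^{-2}\big).\tag{3.2}$$

*Proof.* Let $\mathsf M=\mathsf A+\mathsf B$ and
$$\Xi_{\mathsf M}(\omega,\zeta)=(2\pi)^{-N}\int e^{H_N(Y)-\langle\zeta,Y\rangle-\frac12\langle Y,\mathsf MY\rangle}\,dY.$$
Fix a path $S$ and put $\widetilde\omega_n=\omega_n(S_n+\cdot)$. Then $\widetilde\omega$ has the same law as $\omega$. Writing the integration variable in $Z_{\mathsf B}$ as $S+Y$ gives
$$Z_{\mathsf B}=e^{-\frac12\langle S,\mathsf MS\rangle}\,\Xi_{\mathsf M}(\widetilde\omega,\mathsf MS).$$
Now write $Z_{\mathsf B}^p=Z_{\mathsf B}^{p-1}Z_{\mathsf B}$, expand the last factor as an integral over $S$, and substitute $\zeta=\mathsf MS$. We obtain
$$\mathbb EZ_{\mathsf B}^p=\frac{(2\pi)^{-N}}{(\det\mathsf M)^2}\int e^{-\frac p2\langle\zeta,\mathsf M^{-1}\zeta\rangle}\,\mathbb E\big[e^{H_N(0)}\,\Xi_{\mathsf M}(\omega,\zeta)^{p-1}\big]\,d\zeta,$$
where $H_N(0)$ is the energy of the zero path. Since $p\le1$, the integrand increases with $\mathsf M$. This proves (3.1).

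For (3.2), take $\mathsf B=0$. Sample $\omega$ from $Z_N^p\,\mathbb P/\mathbb EZ_N^p$, and then sample $S$ from the polymer measure. The same computation shows that the law $Q$ of $(\widetilde\omega,v)$, where $v=\Delta S$, is proportional to
$$e^{H_N(0)-(1-p)\log\Xi(\omega,v)}\,e^{-\frac p2|v|^2}\,\mathbb P(d\omega)\,dv,\qquad\Xi(\omega,v)=\mathbf E_0\big[e^{H_N(Y)-v\cdot\Delta Y}\big].$$
In these variables $\log Z_N$ equals $F=\log\Xi-|v|^2/2$.

The function $\log\Xi$ is jointly convex in the noise and $v$, and $H_N(0)$ is affine in the noise. So (G3) gives
$$\Gamma_N''(p)=\operatorname{Var}_Q(F)\le\mathbb E_Q|\nabla_\xi F|^2+p^{-1}\,\mathbb E_Q|\nabla_vF|^2.$$
The first term is at most $\beta^2N$. The vector $-\nabla_vF$ is the mean of $\Delta S$ under the polymer measure, so $\mathbb E_Q|\nabla_vF|^2\le\mathbb E_Q|v|^2$. By reflection symmetry $v$ is centred under $Q$. Applying (G3) to its $2N$ coordinates gives $\mathbb E_Q|v|^2\le2N/p$. ∎

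### 3.2. Removing slow modes of the noise

*Proof of Proposition 3.1.* Since $\gamma(p)/p$ is non-decreasing, we may fix $p\in(0,1]$. We use an integer $J\ge2$ and the parameters
$$\tau_j=2^j,\qquad R^2=2^J,\qquad\kappa=256/p,\qquad\varepsilon=\varepsilon_0R^{-2}.$$
The constant $\varepsilon_0$ will not depend on $J$. Let $w_j(u)=\tau_j^{-1}(1-|u|/\tau_j)_+$, which is a positive definite probability vector on $\mathbb Z$.

*Step 1: the change of measure.* Define a positive semidefinite kernel on $\{1,\dots,N\}\times\mathbb R^2$ by
$$\mathsf K(s,x;t,y)=\varepsilon\,e^{-(|x|^2+|y|^2)/(2R^2)}\sum_{j=1}^Jw_j(t-s)\,e^{-|x-y|^2/(2\kappa\tau_j)}.$$
As a function of $(t-s,y-x)$, the $j$-th summand has maximum $1/\tau_j$ and integral $2\pi\kappa\tau_j$. For $i\le j$, the inner product of the $i$-th and $j$-th summands is thus at most $2\pi\kappa2^{i-j}$. Therefore
$$\|\mathsf K\|_{\rm op}\le4\pi\kappa\varepsilon_0,\qquad\|\mathsf K\|_{\rm HS}^2\le8\pi^2\kappa\varepsilon^2R^2JN.$$

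Assume $4\pi\kappa\varepsilon_0\le1/2$, and let $\widetilde{\mathbb P}$ be the centred Gaussian law under which $\xi$ has covariance $\mathrm{Id}-\mathsf K$. Since $-\log(1-t)-t\le t^2$ on $[0,1/2]$, its relative entropy with respect to $\mathbb P$ satisfies
$$\mathrm{Ent}\le\tfrac12\|\mathsf K\|_{\rm HS}^2\le4\pi^2\kappa\varepsilon_0\,\varepsilon JN.\tag{3.3}$$

*Step 2: the variance lost along a path.* Put $\rho_S(n,y)=\rho(S_n-y)$ and $\sigma=p\beta^2\varepsilon(\int\rho)^2$. We use $e^{-t}\ge1-t$, the inequality $|a+b|^2\le2|a|^2+2|b|^2$, and the support of $\rho$. These give
$$\frac{p\beta^2}2\langle\rho_S,\mathsf K\rho_S\rangle\ge\frac\sigma2\sum_{j=1}^J\sum_{s,t\le N}w_j(t-s)\Big[\frac34-\frac{|S_s|^2+|S_t|^2}{R^2}-\frac{|S_s-S_t|^2}{\kappa\tau_j}\Big].$$
For $N\ge3R^2$ we have $\sum_{s,t\le N}w_j(t-s)\ge2N/3$. Hence
$$\frac{p\beta^2}2\langle\rho_S,\mathsf K\rho_S\rangle\ge\frac{\sigma JN}4-\frac12\langle S,\mathsf BS\rangle,\tag{3.4}$$
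where $\mathsf B=b\,\mathrm{Id}+\mathsf B'$, with $b=2\sigma J/R^2$ and
$$\langle S,\mathsf B'S\rangle=\frac\sigma\kappa\sum_{j}\sum_{s,t\le N}w_j(t-s)\frac{|S_s-S_t|^2}{\tau_j}.$$

The matrix $\mathsf A^{-1}$ is the covariance of a one-dimensional walk, so $\operatorname{tr}(\mathsf A^{-1}\mathsf B')\le\sigma JN/\kappa$. Lemma B.1 then gives
$$\log\det(\mathsf A+\mathsf B)\le N\delta,\qquad\delta:=\frac{\sqrt{2\sigma J}}R+\frac{\sigma J}\kappa.\tag{3.5}$$

*Step 3: three moments.* Let $\Psi(r)=r^{-1}\log\mathbb EZ_{\mathsf B}^r$. Since $Z_{\mathsf B}\le Z_N$, and by (3.1) and (3.5),
$$\Psi(p)\le\frac{\Gamma_N(p)}p,\qquad\Psi(p/2)\ge\mathbb E\log Z_N-\frac{4N\delta}p.\tag{3.6}$$

A noise with law $\mathbb P$ is the sum of a noise with law $\widetilde{\mathbb P}$ and an independent Gaussian noise with covariance $\mathsf K$. We integrate out the latter with the reverse Minkowski inequality, which is valid for $p\le1$. With (3.4), this gives
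$$\mathbb EZ_N^p\ge\widetilde{\mathbb E}\Big[\mathbf E_0\big[e^{H_N(S)+\frac{p\beta^2}2\langle\rho_S,\mathsf K\rho_S\rangle}\big]^p\Big]\ge e^{p\sigma JN/4}\,\widetilde{\mathbb E}Z_{\mathsf B}^p.$$
The entropy inequality and Jensen's inequality now yield
$$\Psi(-p)\le\widetilde{\mathbb E}\log Z_{\mathsf B}+\frac{\mathrm{Ent}}p\le\frac{\Gamma_N(p)}p-\frac{\sigma JN}4+\frac{\mathrm{Ent}}p.\tag{3.7}$$

By (G2), $\Psi$ is convex, so $\Psi(p/2)\le\frac34\Psi(p)+\frac14\Psi(-p)$. Insert (3.3), (3.6) and (3.7), divide by $N$, and let $N\to\infty$:
$$\frac{\gamma(p)}p-f\ge\frac{\sigma J}{16}-\frac{\pi^2\kappa\varepsilon_0\varepsilon J}p-\frac{4\sigma J}{p\kappa}-\frac{4\sqrt{2\sigma J}}{pR}.$$
The third term equals $\sigma J/64$. The second is at most $\sigma J/64$ if $\varepsilon_0$ is small in terms of $p$, $\beta$ and $\rho$. The number $\sigma_0=\sigma R^2$ does not depend on $J$, and
$$\frac{\gamma(p)}p-f\ge R^{-2}\Big(\frac{\sigma_0J}{32}-\frac{4\sqrt{2\sigma_0J}}p\Big).$$
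This is positive for large $J$. ∎

*Proof of Proposition 1.1.* After Section 2, only the limits of $\alpha$ remain. If $I'(f+)=p_0>0$, then $I(y)\ge p_0(y-f)$ for all $y$. Duality then gives $\gamma(p_0)\le p_0f$, which contradicts Proposition 3.1. Finally, $I'$ is unbounded because $\gamma$ is finite. ∎

We record two consequences. Let $y_*=\gamma'(1-)$. By duality, $\{y:I'(y)=1\}$ is a compact interval with left endpoint $y_*$, and $c_*=I(y_*)=y_*$.

**Corollary 3.3.**

1. *For admissible levels, $\gamma(\alpha)-2\gamma(\alpha/2)\ge C^{-1}N^{-1/4}$.*
2. *For every $y>y_*$, we have $\mathbb E[Z_N;\,Z_N\le e^{Ny}]\to1$.*

*Proof.* (1) Put $D(p)=\gamma(p)-pf$. By (G2), $D(p)/p$ is convex, and it vanishes at $0+$. Hence $\gamma(\alpha)-2\gamma(\alpha/2)\ge D(\alpha)/2$. If $\alpha\ge1$, this is at least $D(1)/2>0$.

Let $\alpha<1$. By (3.2), $\gamma$ is differentiable on $(0,1)$, and $\gamma'$ is $C_0\alpha^{-2}$-Lipschitz on $[\alpha/2,\alpha]$. We may assume $C_0\ge y_*-f$. Put $g=y_N-f=\gamma'(\alpha)-f$. Then $D'\ge0$ everywhere, and $D'\ge g/2$ on an interval of length $\alpha^2g/(2C_0)$ ending at $\alpha$. Since $I(y_N)=\alpha g-D(\alpha)\le\alpha g$, we get
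$$D(\alpha)\ge\frac{\alpha^2g^2}{4C_0}\ge\frac{I(y_N)^2}{4C_0}\ge\frac{N^{-1/4}}{4C_0}.$$

(2) Under $Z_N\mathbb P$, the variable $\log Z_N$ has mean $\Gamma_N'(1)$ and variance $\Gamma_N''(1)=O(N)$. The bound (3.2) on $[1/2,1]$ also gives $\Gamma_N'(1)/N\to y_*$. Now apply Chebyshev's inequality. ∎

## 4. The conditioned polymer measure

Fix $\nu$ as in Section 2 and an admissible level $\lambda$. Write $\mathcal Z=\mathcal Z_{N,\nu}$, $Z=Z_N(\nu)$, $\mu=\mathcal Z/Z$ and
$$h=\alpha(\log Z-\lambda).$$
Theorem 1.3 is the case $\nu=\delta_0$, $K=0$ of the next result.

**Proposition 4.1.** *For every $K\ge0$, conditionally on $\{h\ge-K\}$, the pair $(h+K,\pi_{N,\alpha}^*\mu)$ converges in distribution to $(\mathcal E,\delta_W)$.*

### 4.1. Tightness of the annealed law

For $\theta\in(\mathbb R^2)^N$, put $\mathcal Z^\theta(dS)=e^{\theta\cdot\Delta S}\mathcal Z(dS)$. Define $Z^\theta$, $\mu^\theta$ and $h^\theta$ accordingly.

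**Lemma 4.2.** *The random measure $\mathcal Z^\theta$ has the same law as $e^{|\theta|^2/2}$ times the image of $\mathcal Z$ under the map $S_n\mapsto S_n+\theta_1+\dots+\theta_n$.*

*Proof.* The factor $e^{\theta\cdot\Delta S-|\theta|^2/2}$ shifts the $n$-th step of the walk by $\theta_n$. Translating each $\omega_n$ by a deterministic vector preserves the law of $\omega$. ∎

For integers $0\le s<t\le N$ and $r\ge1$, let
$$A_{s,t}(r)=\big\{S:|S_t-S_s|_\infty\ge r\sqrt{(t-s)/\alpha}\big\}.$$

**Lemma 4.3.** *We have*
$$\mathbb P\big(\mathcal Z(A_{s,t}(r))\ge e^{\lambda-r/(2\alpha)}\big)\le Ce^{-r/4}\,T(\lambda).\tag{4.1}$$
*For each $K$, the annealed laws $\mathbb E[\pi^*_{N,\alpha}\mu\mid h\ge-K]$ are tight.*

*Proof.* Let $\theta$ vanish outside $(s,t]$ and equal one of the four vectors $\pm e_i/\sqrt{\alpha(t-s)}$ there. Then $|\theta|^2=1/\alpha$, and
$$\mathcal Z(A_{s,t}(r))\le e^{-r/\alpha}\sum_\theta Z^\theta.$$
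By Lemma 4.2, the probability in (4.1) is at most $4T\big(\lambda+\frac{r-1}{2\alpha}-\log4\big)$. Proposition 2.1 and (2.1) now give (4.1).

On $\{h\ge-K\}$, outside the event in (4.1), we have $\mu(A_{s,t}(r))\le e^{(K-r/2)/\alpha}$. So the conditional annealed probability of $A_{s,t}(r)$ decays exponentially in $r$, uniformly in $s$, $t$ and $N$. Kolmogorov's criterion gives tightness. ∎

### 4.2. A single corridor carries the mass

From now on, $r=N^{1/100}$.

**Lemma 4.4.** *Outside an event of probability $o(T(\lambda))$, there is a set of paths $\mathcal C$ such that*
$$\mathcal Z(\mathcal C^c)\le e^{\lambda-r/(4\alpha)},\qquad\sup_{S,S'\in\mathcal C}\ \max_{0\le n\le N}|S_n-S_n'|\le CN^{-1/100}\sqrt{N/\alpha}.$$

*Proof.* Call a path *regular* if it lies in none of the sets $A_{s,t}(r)$. By (4.1), outside an event of probability $o(T(\lambda))$, the irregular paths have mass at most $N^2e^{\lambda-r/(2\alpha)}$. Regular paths that start in the support of $\nu$ stay in $[-N^4,N^4]^2$.

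Cover $\{1,\dots,N\}$ by at most $N$ intervals $\mathcal J$, each consisting of $m=\lfloor N^{19/20}\rfloor$ integers. For $z\in\mathbb Z^2$, let $\mathcal A_{\mathcal J,z}$ be the set of regular paths that are in $z+\square$ at time $\min\mathcal J$. During $\mathcal J$, these paths stay in $z+[-w,w]^2$, where $w=1+r\sqrt{m/\alpha}$. Call $(\mathcal J,z)$ *heavy* if
$$\mathcal Z(\mathcal A_{\mathcal J,z})\ge e^{\lambda-r/\alpha}.$$

Bounding by $1$ the transition densities into and out of $\mathcal J$ gives
$$\mathcal Z(\mathcal A_{\mathcal J,z})\le U_-\,U_z\,U_+.$$
The three factors are as follows.

- $U_-=Z_{\min\mathcal J-1}(\nu)$, with the convention $Z_0(\nu)=\nu(\mathbb R^2)$.
- $U_z$ is the integral $V_m(z+\square,\mathbb R^2)$ over the times in $\mathcal J$, restricted to paths in $z+[-w,w]^2$.
- $U_+$ is the integral $V_{N-\max\mathcal J}([-N^4,N^4]^2,\mathbb R^2)$ over the remaining times, or $1$ if there are none.

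Suppose $|z-z'|_\infty>2w+1$. Then $U_-$, $U_z$, $U_{z'}$ and $U_+$ are independent. If both $(\mathcal J,z)$ and $(\mathcal J,z')$ are heavy, then
$$U_-^\alpha\,U_z^{\alpha/2}\,U_{z'}^{\alpha/2}\,U_+^\alpha\ge e^{\alpha\lambda-r}.$$
Recall that $\alpha\lambda-N\gamma(\alpha)=NI(y_N)$. By (2.6) and Lemma 2.3, this event has probability at most
$$N^Ce^{r-\alpha\lambda+(N-m)\gamma(\alpha)+2m\gamma(\alpha/2)}\le N^Ce^{r+E_N-m(\gamma(\alpha)-2\gamma(\alpha/2))}\,T(\lambda).$$
By Corollary 3.3, $m(\gamma(\alpha)-2\gamma(\alpha/2))\ge C^{-1}N^{7/10}$, which is much larger than $r+E_N$.

There are at most $N^C$ triples $(\mathcal J,z,z')$. So, outside an event of probability $o(T(\lambda))$, any two heavy sites of the same interval are within distance $2w+1$ in the maximum norm.

Let $\mathcal C$ consist of the regular paths that visit a heavy site at the start of every interval. Then
$$\mathcal Z(\mathcal C^c)\le N^2e^{\lambda-r/(2\alpha)}+N^Ce^{\lambda-r/\alpha}\le e^{\lambda-r/(4\alpha)}.$$
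Any two paths in $\mathcal C$ stay within distance $Cw\le CN^{-1/100}\sqrt{N/\alpha}$ of each other. ∎

### 4.3. Identification of the limit

*Proof of Proposition 4.1.* Fix $0=t_0<\dots<t_k\le1$ and put $n_j=\lfloor t_jN\rfloor$. Consider the vector of normalised increments
$$\mathbf x=\Big(\sqrt{\tfrac\alpha{n_j-n_{j-1}}}\,(S_{n_j}-S_{n_{j-1}})\Big)_{j\le k}\in\mathbb R^{2k}.$$
Define a measure $\mathfrak m_N$ on $\mathbb R\times\mathbb R^{2k}$ by
$$\mathfrak m_N(\psi)=T(\lambda)^{-1}\,\mathbb E\,\mu[\psi(h,\mathbf x)].$$
By Proposition 2.1 and Lemma 4.3, every subsequence has a further subsequence along which $\mathfrak m_N$ converges weakly on each set $\{h\ge-K\}$. The limit $\mathfrak m$ satisfies
$$\mathfrak m(h\ge s)=e^{-s}\qquad\text{for all }s\in\mathbb R.\tag{4.2}$$

*Step 1: a symmetry of $\mathfrak m$.* Fix $u\in\mathbb R^{2k}$ and a continuous function $\psi$ with compact support. Put
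$$\psi_u(h,x)=\psi\big(h+u\cdot x-\tfrac12|u|^2,\ x-u\big).$$
We claim that $\mathfrak m(\psi_u)=\mathfrak m(\psi)$.

Let $\theta_n=u_j/\sqrt{\alpha(n_j-n_{j-1})}$ for $n_{j-1}<n\le n_j$, and let $\theta_n=0$ for $n>n_k$. Then $\theta\cdot\Delta S=u\cdot\mathbf x/\alpha$ and $|\theta|^2=|u|^2/\alpha$. Lemma 4.2 gives the exact identity
$$\mathbb E\,\mu^\theta\big[\psi(h^\theta-\tfrac12|u|^2,\mathbf x-u)\big]=\mathbb E\,\mu[\psi(h,\mathbf x)].\tag{4.3}$$

Outside an event of probability $o(T(\lambda))$, the conclusion of Lemma 4.4 holds and $Z^{2\theta}\le e^{\lambda+r/(8\alpha)}$. The Cauchy–Schwarz inequality then gives $\mathcal Z^\theta(\mathcal C^c)\le e^{\lambda-r/(16\alpha)}$.

Choose $K'$ such that $\psi_u$ and $\psi(\cdot-\frac12|u|^2,\cdot-u)$ vanish outside $\{|h|\le K',|x|\le K'\}$. On this good event we show that
$$\Big|\mu^\theta\big[\psi(h^\theta-\tfrac12|u|^2,\mathbf x-u)\big]-\mu[\psi_u(h,\mathbf x)]\Big|\le o(1)\,\mathbf 1\{h\vee h^\theta\ge-K'\}.\tag{4.4}$$

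Both terms vanish if $h\vee h^\theta<-K'$, so assume the contrary. Whenever $h$ is bounded below, $\mu(\mathcal C)=1-o(1)$. The same holds for $h^\theta$ and $\mu^\theta$. On $\mathcal C$, the vector $\mathbf x$ is within $o(1)$ of a single value $\mathbf x^*$.

If $|\mathbf x^*|>K'+1$, both terms in (4.4) are $o(1)$. Otherwise we use
$$\alpha\log\mathcal Z^\theta(\mathcal C)=\alpha\log\mathcal Z(\mathcal C)+u\cdot\mathbf x^*+o(1).$$
It shows that both $h$ and $h^\theta$ are bounded below. So both measures concentrate on $\mathcal C$, and $h^\theta=h+u\cdot\mathbf x^*+o(1)$. Uniform continuity of $\psi$ gives (4.4).

Since $\mathbb P(h\vee h^\theta\ge-K')=O(T(\lambda))$, the claim follows from (4.3) and (4.4).

*Step 2: the symmetry determines $\mathfrak m$.* The map defining $\psi_u$ preserves $g=h+|x|^2/2$ and translates $x$. In the coordinates $(g,x)$, the Radon measure $\mathfrak m$ therefore has the form $\varrho(dg)\otimes dx$. The volume of $\{x\in\mathbb R^{2k}:|x|^2/2\le t\}$ is $(2\pi t)^k/k!$. So (4.2) reads
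$$\frac{(2\pi)^k}{k!}\int(g-s)_+^k\,\varrho(dg)=e^{-s}.$$
Differentiating $k+1$ times in the sense of distributions gives $\varrho(dg)=(2\pi)^{-k}e^{-g}dg$. That is,
$$\mathfrak m(dh,dx)=e^{-h}dh\otimes(2\pi)^{-k}e^{-|x|^2/2}dx.$$

Together with tightness, this shows that $(h+K,\pi_{N,\alpha}(S))$ converges to $(\mathcal E,W)$ under the conditional annealed law. By Lemma 4.4, the Prokhorov distance between $\pi^*_{N,\alpha}\mu$ and the Dirac mass at the sampled rescaled path tends to zero in conditional probability. This completes the proof. ∎

## 5. The quenched polymer measure

We now prove Theorems 1.2 and 1.4. Assume (1.1) and write $L=L_N$.

### 5.1. Independent blocks

Tile the plane by *cells* of side $N^2$. Group them into *blocks* of $N\times N$ cells, separated by single rows and columns of cells. Let $Q_1,\dots,Q_{\mathsf n}$ be the blocks contained in $\Lambda_N$, so that $\mathsf n\sim L^2N^{-6}$. The rest of $\Lambda_N$ is covered by at most $C\mathsf nN$ *leftover* cells.

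Choose $\lambda=\lambda_N$ such that
$$\mathsf n\,\mathbb P\big(\log Z_N(Q_1)\ge\lambda\big)=1.$$
This is possible by Lemma 2.3 and the continuity of the concave function $z$. Lemma 2.3 also gives $I(\lambda/N)=c_N+O(E_N/N)$. So $\lambda$ is admissible and $\lambda=NI^{-1}(c)+o(N)$.

Put $\alpha_N=I'(\lambda/N)$. Since $I'$ is non-decreasing and $I'/\sqrt I$ is non-increasing, we have $\alpha_N\sim\alpha(c_N)$.

We discard all paths with $\max_n|S_n-S_0|_\infty>N^2/4$. From a starting region of area $e^{O(N)}$, their expected mass is at most $e^{-N^3/40}$. All masses and probabilities with which we compare it are at least $e^{-CN}$, so the truncation changes none of the limits below. After truncation, non-adjacent cells are independent, and so are the blocks.

Let $Z_i$ be the truncated mass of $Q_i$, and let $h_i=\alpha_N(\log Z_i-\lambda)$. Let $\mu^{(i)}$ be the corresponding law of $\pi_{N,a_N}(S)$. Define $Z^\circ$ and $h^\circ$ in the same way for a cell.

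A block contains $k\ge N^2/4$ independent cells, so
$$\mathbb P(Z_1\ge u)\ge\tfrac12\min\{1,\ k\,\mathbb P(Z^\circ\ge u)\}.\tag{5.1}$$
Take $u=e^\lambda$, and apply Proposition 2.1 to a block and to a cell. For all real $x$, we obtain
$$\mathsf n\,\mathbb P(h_1\ge x)\to e^{-x},\qquad\mathsf n\,\mathbb P(h_1\ge x)\le e^{-x+\varepsilon_N|x|},\tag{5.2}$$
$$\mathsf nN\,\mathbb P(h^\circ\ge x)\le CN^{-1}e^{-x+\varepsilon_N|x|}.\tag{5.3}$$

### 5.2. The frozen phase

*Proof of Theorem 1.2(1)–(2) and Theorem 1.4(1).* Let $c<c_*$. Then $\alpha_N\to\alpha\in[0,1)$ and $a_N\sim\alpha_N$.

The blocks are i.i.d. By (5.2) and Proposition 4.1, the point process $\sum_i\delta_{(h_i,\mu^{(i)})}$ converges on each set $\{h\ge-K\}$. The limit is a Poisson process with intensity $e^{-h}dh$, whose points carry independent marks distributed as $\delta_W$.

Let $\mathcal R_K$ be the total mass of the leftover cells and of the blocks with $h_i<-K$. By (5.2),
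$$\mathsf n\,\mathbb E\min\{1,e^{(h_1+K)/\alpha_N}\}=\int_0^\infty e^{-s}\,\mathsf n\,\mathbb P(h_1\ge-K-\alpha_Ns)\,ds\le Ce^{(1+\varepsilon_N)K}.$$
By (5.3), the same sum over the leftover cells tends to zero. Hence, for every $t>0$,
$$\limsup_{N\to\infty}\ \mathbb P\big(\mathcal R_K\ge t\,e^{\lambda-K/\alpha_N}\big)\le Ce^K/t.\tag{5.4}$$

Suppose $\alpha>0$, and take $t=e^{\eta K}$ with $1<\eta<1/\alpha$. Then $e^{-\lambda}\mathcal R_K\to0$ in probability as $N\to\infty$ and then $K\to\infty$. The masses $e^{-\lambda}Z_i=e^{h_i/\alpha_N}$ converge to a Poisson process with intensity $\alpha u^{-1-\alpha}du$. Normalising them gives Theorem 1.2(2).

Suppose $\alpha=0$. On the event $\{\max_ih_i>-K+1\}$, (5.4) shows that $\mathcal R_K/\max_iZ_i\to0$ in probability. The probability of this event tends to one as $N\to\infty$ and then $K\to\infty$. The gap between the two largest $h_i$ has a positive limit, so the best block carries a fraction $1-o(1)$ of the mass. This gives Theorem 1.2(1). It also gives
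$$\alpha_N(\log Z_N(\Lambda_N)-\lambda)=\max_ih_i+o(1)$$
in probability, and the maximum is asymptotically Gumbel. ∎

### 5.3. The averaged phase

*Proof of Theorem 1.2(3).* Let $c\ge c_*$, so that $\alpha_N\to\alpha\ge1$. Put $b_N=\mathsf n\,\mathbb E[Z_1\wedge e^\lambda]$. By (5.2) and Fatou's lemma,
$$e^{-\lambda}b_N=\int_0^\infty e^{-s}\,\mathsf n\,\mathbb P(h_1\ge-\alpha_Ns)\,ds\to\infty.\tag{5.5}$$

For a bounded continuous function $G$ on $C[0,1]$,
$$\mathbb E\big[(Z_1\wedge e^\lambda)\,\mu^{(1)}(G)\big]=\int_{-\infty}^{\lambda/N}Ne^{Ny}\,\mathbb P(Z_1\ge e^{Ny})\ \mathbb E\big[\mu^{(1)}(G)\,\big|\,Z_1\ge e^{Ny}\big]\,dy.$$
Consider the weight $Ne^{Ny}\mathbb P(Z_1\ge e^{Ny})$. The levels $y\le f$ contribute at most $e^{Nf}$, which is exponentially small. For the other levels, Lemma 2.3 shows that the weight equals $\exp(N(y-I(y))+o(N))$.

Now $y-I(y)\le\gamma(1)=0$, with equality exactly on $\mathcal Y=\{I'=1\}$. Also, $\lim\lambda/N\ge y_*=\min\mathcal Y$. The weight therefore has total mass $e^{o(N)}$ and, after normalisation, concentrates on shrinking neighbourhoods of $\mathcal Y$. Along any sequence of levels approaching $\mathcal Y$, the conditional expectation tends to $\mathbf W(G)$ by Proposition 4.1. Thus
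$$\mathsf n\,\mathbb E\big[(Z_1\wedge e^\lambda)\,\mu^{(1)}(G)\big]=\big(\mathbf W(G)+o(1)\big)\,b_N,\qquad b_N=\mathsf n\,e^{o(N)}.$$

The sum $\sum_i(Z_i\wedge e^\lambda)\mu^{(i)}(G)$ has variance at most $\|G\|_\infty^2e^\lambda b_N$, which is $o(b_N^2)$ by (5.5). By (5.2), the excess $\sum_i(Z_i-e^\lambda)_+$ is of order $e^\lambda=o(b_N)$ in probability.

It remains to discard the leftover cells. By (5.3), with high probability none of them has mass above $e^\lambda$. For $u\ge e^{Nf/2}$ the left-hand side of (5.1) is less than $1/2$. Integrating (5.1) over $u$ therefore gives
$$\mathsf nN\,\mathbb E[Z^\circ\wedge e^\lambda]\le CN^{-1}b_N+\mathsf nNe^{Nf/2}=o(b_N).$$

We conclude that, in probability,
$$Z_N(\Lambda_N)/b_N\to1,\qquad\mu_N(G)\to\mathbf W(G).\tag{5.6}$$
Applying this to a countable convergence-determining family of functions $G$, as in [Ga21, Section 4.2], gives $\mu_N\to\mathbf W$ in probability. ∎

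The annealed statement in Theorem 1.2 follows in all three cases by bounded convergence.

### 5.4. Limits of the partition function

*Proof of Theorem 1.4(2).* For $c<c_*$, Section 5.2 gives $\log Z_N(\Lambda_N)=NI^{-1}(c)+o(N)$ in probability. Since $y<I(y)$ for $y<y_*$, we have $I^{-1}(c)<c$. So the ratio tends to zero.

For $c\ge c_*$ we have (5.6). If $c>c_*$, then $\lim\lambda/N>y_*$. Concavity of the minimum and Corollary 3.3(2) give
$$1\ge\frac{b_N}{\mathsf nN^6}\ge\mathbb E\big[Z_N\wedge N^{-6}e^\lambda\big]-o(1)\to1.$$
Hence $b_N\sim|\Lambda_N|$. ∎

*Proof of Theorem 1.4(3).* We now use all blocks and cells that meet the support of $\varphi(\cdot/L)$. The bounds (5.2) and (5.3) are unchanged.

First replace $\varphi(x/L)$ by its value at a corner of each block or leftover cell. This changes the function by at most $CN^3/L$.

- If $\alpha<1$, the total mass of these blocks and cells is of order $e^\lambda$ in probability, by Section 5.2. The resulting error is negligible.
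- If $\alpha>1$, the expected error in the integral is $O(N^3L)$. The function $y-I(y)/2$ is positive at $y_*$ and increases while $I'<2$. So $I^{-1}(c)>c/2$, and the error is $o(e^\lambda)$.

Let $x_i$ be the corner of the $i$-th block and put $Y_i=e^{-\lambda}Z_i$. By (5.2), the point process $\sum_i\delta_{(x_i/L,Y_i)}$ converges to $\mathcal N$. For $\alpha<1$, (5.4) controls the small atoms and the leftover cells, and the result follows.

For $\alpha\in(1,2)$, fix $\eta>0$ with $1<\alpha-\eta$ and $\alpha+\eta<2$. Integrating (5.2) gives, for $\epsilon\in(0,1]$,
$$\mathsf n\,\mathbb E[Y_1^2;Y_1\le\epsilon]\le C\epsilon^{2-\alpha-\eta},\qquad\mathsf n\,\mathbb E[Y_1;Y_1>\epsilon]\to\int_\epsilon^\infty\alpha u^{-\alpha}\,du.$$
So the centred sum over atoms larger than $\epsilon$ converges to the corresponding compensated Poisson integral. The centred sum over the smaller atoms has variance at most $C\epsilon^{2-\alpha-\eta}$. Letting $\epsilon\to0$ gives the limit $\mathcal S_\alpha(\varphi)$ for the blocks.

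Finally, split the leftover cells into four classes of independent cells, and put $Y^\circ=e^{-\lambda}Z^\circ$. By (5.3),
$$\mathsf nN\,\mathbb E\big[(Y^\circ)^2;Y^\circ\le1\big]+\mathsf nN\,\mathbb E\big[Y^\circ;Y^\circ>1\big]=O(1/N).$$
The centred sum over each class therefore tends to zero in probability. ∎

## Appendix A. Gaussian inequalities

Let $X$ be a standard Gaussian vector in $\mathbb R^k$, and let $F$ be convex and Lipschitz.

**(G1)** (Ehrhard [Eh83].) The function $\lambda\mapsto\Phi^{-1}(\mathbb P(F(X)\le\lambda))$ is concave.

**(G2)** (Chen [Ch23].) The function $p\mapsto p^{-1}\log\mathbb Ee^{pF(X)}$, with value $\mathbb EF(X)$ at zero, is convex on $\mathbb R$.

**(G3)** (Brascamp–Lieb [BL76].) If a probability measure $Q$ has a log-concave density with respect to the law of $X$, then $\operatorname{Var}_Q(g)\le\mathbb E_Q|\nabla g|^2$ for smooth $g$.

We recall why (G2) holds. Let $B$ be a Brownian motion in $\mathbb R^k$. By the Boué–Dupuis formula [BD98], the function in (G2) equals
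$$\sup_u\mathbb E\Big[F\Big(B_1+p\!\int_0^1\!u\Big)-\frac p2\int_0^1\!|u|^2\Big]\quad(p>0),\qquad\inf_u\mathbb E\Big[F\Big(B_1+\!\int_0^1\!u\Big)+\frac1{2|p|}\int_0^1\!|u|^2\Big]\quad(p<0),$$
where $u$ ranges over adapted controls. The first expression is a supremum of convex functions of $p$. The second is a partial minimum of a jointly convex function. The function is smooth at zero, so it is convex on $\mathbb R$.

To apply these inequalities to our noise, expand $\xi$ in an orthonormal basis and keep the first $k$ terms. The logarithm of each partition function is then convex and $\beta\sqrt N$-Lipschitz. By Jensen's inequality, the partition functions have moments of all positive and negative orders, bounded uniformly in $k$. They converge in probability as $k\to\infty$, so (G1) and (G2) pass to the limit.

For the use of (G3) in Lemma 3.2, note that $Q$ has density proportional to $e^{H_N(0)+(p-1)F}$ with respect to the product of $\mathbb P$ and the standard Gaussian law of $v$. Moreover, $e^F$ is the partition function of a walk with drift $-v$. The variables $e^{H_N(0)}$, $e^{\pm F}$ and $\nabla_vF$ are therefore bounded in every $L^r(\mathbb P)$, uniformly in $v$ and $k$. They converge in probability, so the variance bounds also pass to the limit.

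## Appendix B. A determinant bound

**Lemma B.1.** *For $b\ge0$ and a positive semidefinite matrix $\mathsf B'$,*
$$\log\det(\mathsf A+b\,\mathrm{Id}+\mathsf B')\le N\sqrt b+\operatorname{tr}(\mathsf A^{-1}\mathsf B').$$

*Proof.* The function $\log\det$ is concave and $(\mathsf A+b\,\mathrm{Id})^{-1}\le\mathsf A^{-1}$. So it suffices to treat $\mathsf B'=0$.

The determinants $d_N=\det(\mathsf A+b\,\mathrm{Id})$ satisfy $d_0=1$, $d_1=1+b$ and $d_N=(2+b)d_{N-1}-d_{N-2}$. Choose $t\ge0$ with $\cosh t=1+b/2$. Then $t\le\sqrt b$ and
$$d_N=\frac{\cosh((N+\frac12)t)}{\cosh(t/2)}\le e^{Nt}.\qquad∎$$
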